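# Positivity and Invariant Curves in Weighted Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Larson proved that, for an antidominant cocharacter, the equivariant Schubert structure constants of a weighted flag variety are nonnegative combinations of products of distinct negative weighted roots. We show that only the weights of invariant curves normal to Schubert cells are needed. The roots in each product remain distinct, and the fixed points at which they are taken form a Bruhat chain. These weights span the smallest pointed cone in which positivity can hold. We also determine, for every weighted flag variety in the sense of Corti and Reid, exactly which cocharacters give positivity in these weights.

## 1. Introduction

The weighted flag varieties of Grojnowski, Corti and Reid [CR] are projective orbifolds whose torus-equivariant cohomology has a Schubert basis. Graham's positivity theorem for flag varieties [Gr] was extended to weighted Grassmannians by Abe and Matsumura [AM], and to all weighted flag varieties by Graham and Larson [GL]. The variables in [GL] are the negative weighted roots. Some of these are weights of invariant curves, but in general many are not. The purpose of this paper is to find the variables that are really needed, and the cocharacters for which positivity holds.

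We follow the conventions of [GL], with rational coefficients. Let $G\supset B\supset H$ be a connected complex reductive group, a Borel subgroup and a maximal torus. Let $\Lambda$ be the character group of $H$, and put $\mathbb H^*=\Lambda\otimes\mathbf Q$. The roots of $B$ are positive, and $\Phi^-$ is the set of negative roots. Fix a dominant weight $\lambda$ and a parabolic subgroup $P=LU\supset B$ to which $\lambda$ extends as a character, with kernel $Q$. Write $W^P$ for the set of maximal representatives of $W/W_P$.

Let $\chi$ be a primitive cocharacter of $H$ with image $S$. Put $a_\mu=\mu\cdot\chi$ for $\mu\in\mathbb H^*$. We always assume that $a_x:=a_{x\lambda}$ is positive for every $x\in W^P$. Set
$$Y=G/P,\qquad Z=G/Q,\qquad X=S\backslash Z,\qquad T=H/S .$$
The variety $X$ is the weighted flag variety. We have $H_T^*=\operatorname{Sym}\mathbb T^*$, where $\mathbb T^*=\chi^\perp\subset\mathbb H^*$. The Schubert variety $Y_w=\overline{BwP}/P$ has inverse image $Z_w\subset Z$, and $X_w=S\backslash Z_w$. The Poincaré dual classes of the $X_w$ form a basis of $H_T^*(X)$ over $H_T^*$, and we write
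$$\delta_{X_u}\delta_{X_v}=\sum_w c_{uv}^w\,\delta_{X_w},\qquad \mathcal S(u,v;w)=\{x\in W^P\mid w\le x\le u,\ x\le v\}.$$

For $x\in W^P$ and $\mu\in\mathbb H^*$, put
$$z_x=x\lambda/a_x,\qquad \bar\mu(x)=\mu-a_\mu z_x\in\mathbb T^* .$$
If $\nu$ is a root, then $\bar\nu(x)$ is a positive multiple of the weighted root $\nu(x)$ of [GL]. Theorem 1.1 of [GL] says that, for antidominant $\chi$, each $c_{uv}^w$ is a nonnegative combination of products $\bar\nu_1(x_1)\cdots\bar\nu_k(x_k)$ with distinct $\nu_i\in\Phi^-$ and with $x_i\in\mathcal S(u,v;w)$.

Let $\Phi(\mathfrak u^-)$ be the set of roots of the unipotent radical $U^-$ opposite to $U$, and define
$$\Psi(x)=\Phi^-\cap x\Phi(\mathfrak u^-).$$
We call the $\bar\nu(x)$ with $\nu\in\Psi(x)$ the *normal weights at $x$*. By [GL, Prop. 3.22] they are, up to positive scalars, the weights of the invariant curves which pass through the fixed point $x$ and do not lie in $X_x$. A *normal monomial on* $\mathcal S\subset W^P$ is a product
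$$\bar\nu_1(x_1)\cdots\bar\nu_k(x_k),\qquad x_1\le\dots\le x_k\text{ in }\mathcal S,\quad \nu_i\in\Psi(x_i),\quad \nu_1,\dots,\nu_k\text{ distinct}.$$

**Theorem 1.1.** *Let $u,v,w\in W^P$. Suppose that $a_\nu\ge0$ for all $x\in\mathcal S(u,v;w)$ and all $\nu\in\Psi(x)$, as is the case if $\chi$ is antidominant. Then $c_{uv}^w$ is a nonnegative linear combination of normal monomials on $\mathcal S(u,v;w)$.*

This contains the theorem of Graham and Larson. Already for weighted projective space the normal weights span a strictly smaller cone than the negative weighted roots, and the chain cannot be replaced by a single point (Example 5.1). The cone cannot be reduced further.

**Corollary 1.2.** *Let $\chi$ be antidominant, and let $\Sigma\subset\mathbb T^*\otimes\mathbf R$ be a closed convex cone containing no line. All the $c_{uv}^w$ are nonnegative combinations of products of elements of $\Sigma$ if and only if $\Sigma$ contains every normal weight.*

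One can always make $\chi$ antidominant by changing $B$, but this changes the Schubert basis [GL, Remark 4.11]. It is natural to ask what happens for the given basis. Call $\chi$ *positive* if every $c_{uv}^w$ is a polynomial with nonnegative coefficients in the normal weights at the elements of $\mathcal S(u,v;w)$. In the next statement, maximal parabolic subgroups are numbered as in Bourbaki and listed up to isomorphism of Dynkin diagrams.

**Theorem 1.3.** *Suppose that $W_P$ is the full stabilizer of $\lambda$, as in [CR], and that no simple factor of $G$ acts trivially on $Y$.*

1. *If $Y$ is $A_n/P_1$, $B_n/P_1$, $C_n/P_1$, $G_2/P_1$ or $G_2/P_2$, then every $\chi$ is positive. In fact, the conclusion of Theorem 1.1 holds for all $\chi$ and all $u,v,w$.*
2. *If $Y$ is an even quadric $D_n/P_1$ ($n\ge3$) or $B_3/P_3$, or the Lagrangian Grassmannian $C_3/P_3$, then $\chi$ is positive if and only if it satisfies the explicit inequalities (4.1) and (4.2).*
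3. *In all other cases, $\chi$ is positive if and only if it is antidominant. If $\chi$ is not antidominant, then the conclusion of [GL, Theorem 1.1] also fails.*

In cases (1) and (3) this gives the exact range of validity of both Theorem 1.1 and the theorem of Graham and Larson. In case (2) we do not decide whether the roots can be kept distinct throughout the larger range.

The proof in [GL] starts from non-weighted positivity and applies a Chevalley formula repeatedly. That recursion also produces chains, but it evaluates roots at points where they need not be normal. We argue geometrically instead. On a finite cover, each normal weight becomes the weight of a section of the pulled-back tangent bundle of $Y$. We use these sections to degenerate a normal cone, choosing each degeneration according to the component being treated.

Several ingredients are classical: positivity of cone classes ([FL], [Fu, Ch. 12]), root covers [BG], and degeneration to coordinate subspaces [KM]. Anderson [An] proved Graham's theorem by transversality, and chains of fixed points appear in Knutson's localization formula [Kn]. In the non-weighted case, Theorem 1.1 for $w=v$ follows from the formula of [AJS] and [Bi]. Other non-weighted refinements restricting the roots are given in [GX] and [Z, §B.1.8]. For the $K$-theory of divisive weighted Grassmannians, see [Br].

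## 2. Degenerations in equivariant vector bundles

In this section $K$ is a torus acting on a quasi-projective complex scheme $M$. We use equivariant Chow groups [EG]. Subvarieties are closed and irreducible, and $0^!$ denotes intersection with the zero section of a vector bundle.

### 2.1. Limits

Let $V=V'\oplus V''$ be a sum of $K$-modules, and let $\Gamma\subset V\times M$ be a $K$-stable subvariety. For $t\ne0$, let $g_t$ act by $1$ on $V'$ and by $t^{-1}$ on $V''$. Take the closure of $\bigcup_{t\neq 0} g_t\Gamma\times\{t\}$ in $V\times M\times\mathbf A^1$. We call its fiber $\Gamma_0$ over $0$ the *limit of $\Gamma$ along $V''$*. The components of $\Gamma_0$ are $K$-stable of dimension $\dim\Gamma$. The equivariant class $[\Gamma]=[\Gamma_0]$ is a nonnegative integer combination of their classes.

If $\Omega\subset M$ is open and $r\colon\Omega\to V$ is a morphism, we say that $\Gamma$ is *$r$-invariant* if $\Gamma\cap(V\times\Omega)$ is stable under $(y,m)\mapsto(y+c\,r(m),m)$ for all $c\in\mathbf C$.

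**Lemma 2.1.** *Let $\Gamma'$ be a component of $\Gamma_0$.*

1. *Suppose $\Gamma$ is $r$-invariant, where $r=r'+r''$ according to $V=V'\oplus V''$. Then $\Gamma'$ is $r''$-invariant. If $r''=0$, then $\Gamma'$ is $r'$-invariant.*
2. *Let $F\subset V$ be a submodule stable under all $g_t$, and let $\rho\colon V\times M\to V/F\times M$ be the projection. Then $\dim\rho(\Gamma')\le\dim\rho(\Gamma)$.*

*Proof.* For (1), translation by multiples of $tr'+r''$ defines an action of the additive group on $V\times\Omega\times\mathbf A^1$. It preserves the family over $t\ne0$, and hence its closure. Being connected, the group preserves each component of the fiber over $0$. If $r''=0$, use $r'$ in place of $tr'$. For (2), $\rho(\Gamma')$ lies in the corresponding limit of $\overline{\rho(\Gamma)}$. ∎

### 2.2. Square-free expansions along chains

Let $E$ be a $K$-equivariant vector bundle on $M$, let $\mathfrak b$ be a $K$-module, and let $\tau\colon\mathfrak b\times M\to E$ be an equivariant bundle map. Let $\{M_x\}$ be an open cover of $M$ indexed by a finite poset $\mathcal S$. For each $x$, suppose given a finite set $\Psi(x)$ of labels and equivariant bundle maps
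$$\sigma_{\nu,x}\colon\mathbf C_{\omega(\nu,x)}\times M\to E\qquad(\nu\in\Psi(x)),$$
where the $\omega(\nu,x)$ are characters of $K$. We regard the $\sigma_{\nu,x}$ as sections of $E$, and assume:

- **(H1)** For every $K$-stable subvariety $M'\subset M$, the set of $x$ such that $M'$ meets $M_x$ has a greatest element.
- **(H2)** Over $M_x$, the bundle $E$ is spanned by $\tau(\mathfrak b)$ and the $\sigma_{\nu,x}$ with $\nu\in\Psi(x)$.
- **(H3)** Any two sections $\sigma_{\nu,x}$, $\sigma_{\nu,y}$ with the same label are linearly dependent at every point.

**Proposition 2.2.** *Let $C\subset E$ be a $K$-stable subvariety which is stable under translation by $\tau(\mathfrak b)$. Then $0^![C]$ is a nonnegative integer combination of classes*
$$\omega(\nu_1,x_1)\cdots\omega(\nu_k,x_k)\,[M'],$$
*where $M'\subset M$ is a $K$-stable subvariety, $x_1\le\dots\le x_k$, and the labels $\nu_i\in\Psi(x_i)$ are distinct.*

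*Proof.* Let $V_x$ be the module with basis $e_{\nu,x}$ of weight $\omega(\nu,x)$, for $\nu\in\Psi(x)$. Put $V=\bigoplus_xV_x$, and $V^A=\bigoplus_{x\notin A}V_x$ for $A\subset\mathcal S$. The sections define a map $\sigma\colon V\times M\to E$. By (H2), $\tau+\sigma$ is a surjection of vector bundles. The inverse image of $C$ has the form $\mathfrak b\times\Gamma_C$ for a subvariety $\Gamma_C\subset V\times M$, and $0^![C]=0^![\Gamma_C]$.

By (H3), each plane $F=\langle e_{\nu,x},e_{\nu,y}\rangle$ with $x\neq y$ meets the kernel of $\sigma$ nontrivially at every point of $M$. So $\Gamma=\Gamma_C$ satisfies:

$(*)$ for each such plane $F$, the image of $\Gamma$ in $V/F\times M$ has dimension less than $\dim\Gamma$.

By Lemma 2.1(2), condition $(*)$ passes to components of limits along coordinate subspaces.

*Step 1.* A *relation* is a morphism $r\colon\Omega\to V$, with $\Omega\subset M$ open, such that $\sigma(r)=\tau(b)$ for some morphism $b\colon\Omega\to\mathfrak b$. For a chain $A\subset\mathcal S$, call $\Gamma$ *adapted to $A$* if:

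- (a) $\Gamma$ is invariant under every relation with values in $V^A$;
- (b) whenever $\Gamma$ meets $V\times M_y$, the element $y$ is strictly less than every element of $A$.

The variety $\Gamma_C$ is adapted to the empty chain.

Suppose $\Gamma$ is adapted to $A$. Let $x$ be the greatest element given by (H1) for the closure of the image of $\Gamma$ in $M$. By (b), $x\notin A$ and $A'=A\cup\{x\}$ is a chain. Let $\Gamma'$ be a component of the limit of $\Gamma$ along $V^{A'}$.

Suppose first that $\Gamma'$ meets $V\times\Omega$ for some affine open $\Omega\subset M_x$. By (H2), for each $e\in V^{A'}$ there is a morphism $f\colon\Omega\to V_x$ such that $f+e$ is a relation. This relation has values in $V^A$. By (a) and Lemma 2.1(1), a dense open subset of $\Gamma'$ is stable under translation by $\mathbf Ce$. Hence $\Gamma'$ is stable under translation by $V^{A'}$.

Otherwise $\Gamma'$ does not meet $V\times M_x$. Then $\Gamma'$ is adapted to $A'$: condition (a) follows from Lemma 2.1(1), and (b) from the choice of $x$. In this case we repeat the construction with $\Gamma'$.

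Since $\mathcal S$ is finite, the process ends. It expresses $[\Gamma_C]$ as a nonnegative integer combination of classes $[\Gamma]$, where each $\Gamma$ satisfies $(*)$ and is stable under translation by $V^A$ for some chain $A$.

*Step 2.* Given such a $\Gamma$, take limits along each coordinate axis in turn, passing to components each time. Each limit is stable under scaling of the coordinate just used. It also retains $(*)$, the earlier scaling symmetries, and stability under $V^A$.

The final components are therefore stable under the diagonal torus of $GL(V)$. So each has the form $V_1\times M'$, where $V_1\supset V^A$ is a coordinate subspace. Now
$$0^![V_1\times M']=\prod_{e_{\nu,x}\notin V_1}\omega(\nu,x)\cdot[M'].$$
The elements $x$ in this product lie in the chain $A$. The labels are distinct, since otherwise one of the projections in $(*)$ would be injective on $V_1\times M'$. ∎

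## 3. Weighted flag varieties

We return to the notation of the introduction. Nothing in this section requires $\chi$ to be antidominant.

### 3.1. Known results

Let $\pi\colon Z\to X$ and $\pi_0\colon Z\to Y$ be the projections. Write $\delta_R\in H_H^*(Z)$ for the class of an $H$-stable subvariety $R$, and put $\xi_x=\delta_{Z_x}$.

By [GL, Prop. 2.7], $\pi^*\colon H_T^*(X)\to H_H^*(Z)$ is an isomorphism of $H_T^*$-algebras, and
$$\pi^*\delta_{S\backslash R}=(e_R/e_Z)\,\delta_R,\tag{3.1}$$
where $e_R$ is the order of the generic stabilizer of $S$ on $R$. Thus $\xi_u\xi_v=\sum_wd_{uv}^w\xi_w$ with $d_{uv}^w\in H_T^*$ a positive multiple of $c_{uv}^w$. We work with the $d_{uv}^w$.

By [GL, Props. 3.25 and 3.27], restriction to the fixed points is injective. The restriction $\xi_u|_x$ is obtained from its non-weighted counterpart by replacing each root $\nu$ with $\bar\nu(x)$. In particular it vanishes unless $x\le u$. It follows that $d_{uv}^w=0$ unless $w\le u,v$, and that $d_{ux}^x=\xi_u|_x$.

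For $\nu\in\Psi(x)$, let $y>x$ be the representative of $r_\nu xW_P$. Then $y\lambda=x\lambda+m(x,y)\nu$ with $m(x,y)\ge0$. Every cover $x\lessdot y$ arises in this way. Directly from the definitions,
$$\overline{y\lambda}(x)=a_y(z_y-z_x)=m(x,y)\,\bar\nu(x),\qquad \bar\mu(y)=\bar\mu(x)-a_\mu(z_y-z_x).\tag{3.2}$$
By [GL, Lemma 4.2], for $\mu\in\mathbb H^*$,
$$y\lambda\cdot\xi_y=\sum_{x\lessdot y}m(x,y)\,\xi_x,\qquad \mu\,\xi_y=\bar\mu(y)\,\xi_y+\frac{a_\mu}{a_y}\sum_{x\lessdot y}m(x,y)\,\xi_x.\tag{3.3}$$

Finally, $\lambda$ is not in the span of the roots [GL, Prop. 3.1]. Hence the center of $G$ acts transitively on the fibers of $\pi_0$. Also, for fixed $x$, the $\bar\gamma(x)$ with $\gamma$ a negative simple root are linearly independent.

### 3.2. Fixed points and integration

Put $O_x=\pi_0^{-1}(xP)$ and $U_x=\pi_0^{-1}(xU^-P/P)$. The $O_x$ are the one-dimensional $H$-stable subvarieties of $Z$, and the $U_x$ form an open cover of $Z$.

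**Lemma 3.1.** *An $H$-stable subvariety $R\subset Z$ meets $U_x$ if and only if it contains $O_x$. The set of such $x$ has a greatest element.*

*Proof.* The variety $R$ is the inverse image of an $H$-stable subvariety $R_0\subset Y$. A cocharacter of $H$ contracts $xU^-P/P$ to $xP$, which gives the first claim. Let $BxP/P$ be the cell containing the generic point of $R_0$. This cell lies in $xU^-P/P$, so $xP\in R_0\subset Y_x$. ∎

Define the $H_T^*$-linear map $\int=e_Z^{-1}\int_X\circ(\pi^*)^{-1}\colon H_H^*(Z)\to H_T^*$. By (3.1) and for degree reasons,
$$\textstyle\int\delta_{O_x}=1/a_x,\qquad \int\delta_R=0\quad\text{if }\dim R>1.\tag{3.4}$$

Let $Z^w$ be the inverse image of the opposite Schubert variety $\overline{B^-wP}/P$. The product $\xi_v\delta_{Z^w}$ is zero unless $w\le v$. In that case it is the class of $Z_v\cap Z^w$, the inverse image of a Richardson variety of dimension $\ell(v)-\ell(w)$. So $a_w\int\xi_v\delta_{Z^w}$ equals $1$ if $v=w$ and $0$ otherwise. Therefore
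$$d_{uv}^w=a_w\textstyle\int\xi_u\,\delta_{Z_v\cap Z^w}.\tag{3.5}$$

### 3.3. Normal weights

**Lemma 3.2.**

1. *If $x\lessdot y$ corresponds to $\alpha\in\Psi(x)$, then $\xi_x|_x=\prod_{\nu\in\Psi(x)}\bar\nu(x)=\bar\alpha(x)\,\xi_y|_x$.*
2. *Every normal weight is a nonnegative combination of normal weights corresponding to covers.*

*Proof.* (1) The normal space to $Y_x$ at $xP$ has weights $\Psi(x)$. The variety $Y_y$ is normal, hence smooth along its codimension one orbit $BxP/P$. Its tangent space at $xP$ is spanned by that of $Y_x$ and that of the curve from $xP$ to $yP$, which has weight $\alpha$.

(2) Let $\rho$ be the sum of the roots of $U$, and put $\phi(x)=\overline{x\rho}(x)+Nz_x$ for a large number $N$. If $x<y$ corresponds to $\nu\in\Psi(x)$, then $y\rho=x\rho+m'\nu$ with $m'>0$. By (3.2),
$$\phi(y)-\phi(x)=\Big(m'+(N-a_{y\rho})\frac{m(x,y)}{a_y}\Big)\bar\nu(x),$$
which is a positive multiple of $\bar\nu(x)$. Now write $\phi(y)-\phi(x)$ as a sum of differences along a saturated chain from $x$ to $y$. ∎

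## 4. Weighted Schubert calculus

### 4.1. Positivity

We prove a more general statement, which also controls denominators.

**Theorem 4.1.** *Let $R\subset Z$ be an $H$-stable subvariety, let $u\in W^P$, and put $\mathcal S=\{x\le u\mid O_x\subset R\}$. Suppose $a_\nu\ge0$ for all $x\in\mathcal S$ and $\nu\in\Psi(x)$. Then $\big(\prod_{x\in\mathcal S}a_x\big)\int\xi_u\delta_R$ is a nonnegative integer combination of normal monomials on $\mathcal S$.*

*Proof. Step 1: the normal cone.* Let $I=R\cap Z_u$ and $E=\pi_0^*TY|_I$. The graph of $\pi_0|_R$ is regularly embedded in $Y\times R$ and meets $Y_u\times R$ in $I$. Let $C\subset E$ be the normal cone of $I$ in $Y_u\times R$. The image of $0^![C]$ in $H_H^*(Z)$ is $\xi_u\delta_R$, by [Fu, §§6.1, 8.1, 19.2] applied to mixed spaces.

The action of $\mathfrak b=\operatorname{Lie}B$ on $Y$ gives a map $\tau\colon\mathfrak b\times I\to E$. We claim that $C$ is stable under translation by $\tau(\mathfrak b)$. Let $\mathcal J$ be the ideal of the graph. An element $b\in\mathfrak b$ acts on the first factor of $Y\times R$ by a derivation. This derivation preserves the ideal of $Y_u\times R$ and maps $\mathcal J^k$ into $\mathcal J^{k-1}$. It therefore induces a derivation of degree $-1$ of $\bigoplus_k\mathcal J^k/\mathcal J^{k+1}$ which preserves the ideal of $C$. The exponential of the induced derivation is translation by $\tau(b)$, and the claim follows.

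*Step 2: a finite cover.* Let $v_\lambda$ be a highest weight vector in the irreducible representation of highest weight $\lambda$. Let $f_x(gQ)$ be the coefficient of the extremal weight vector $xv_\lambda$ in $gv_\lambda$. Then $f_x(hz)=(x\lambda)(h)f_x(z)$ for $h\in H$, and $f_x$ has no zero on $U_x$. Define the scheme
$$M=\{(z,(t_x)_{x\in\mathcal S})\in I\times\mathbf A^{\mathcal S}\mid t_x^{a_x}=f_x(z)\text{ for all }x\in\mathcal S\}.$$
The projection $\varphi\colon M\to I$ is finite and flat of degree $a=\prod_{x\in\mathcal S}a_x$.

Let $K$ be the torus with character group $\Lambda+\sum_x\mathbf Zz_x$. It acts on $M$, through the isogeny $K\to H$ on $I$ and by the character $z_x$ on the coordinate $t_x$. With rational coefficients, the $K$-equivariant and $H$-equivariant groups of $I$ agree. Since $z_x\cdot\chi=1$, the cocharacter $\chi$ lifts to $K$.

*Step 3: the sections.* Put $M_x=\varphi^{-1}(I\cap U_x)$ for $x\in\mathcal S$. By Lemma 3.1, these sets cover $M$ and satisfy (H1). Let $\theta_\nu$ be the section of $\varphi^*E$ given by a root vector of weight $\nu$. For $\nu\in\Psi(x)$, set
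$$\sigma_{\nu,x}=t_x^{a_\nu}\theta_\nu .$$
This section is regular because $a_\nu\ge0$. It defines an equivariant map from the trivial line bundle of weight $\nu-a_\nu z_x=\bar\nu(x)$.

Condition (H3) is clear. For (H2), note that $\mathfrak b+\sum_{\nu\in\Psi(x)}\mathfrak g_\nu$ contains the Lie algebra of $xU^-x^{-1}$. This group acts transitively on $xU^-P/P$, and $t_x$ is invertible on $M_x$.

*Step 4.* Apply Proposition 2.2 to the components of the pullback of $C$ to $\varphi^*E$, and push forward to $I$. We obtain
$$a\cdot0^![C]=\sum_i n_i\,\omega_i\,\varphi_*[M_i'],$$
where the $n_i$ are nonnegative integers, the $\omega_i$ are normal monomials on $\mathcal S$, and the $M'_i$ are $K$-stable subvarieties.

Now apply $\int$. By (3.4), a term contributes only if $\varphi(M_i')=O_x$ for some $x$. In that case $M_i'$ is a single orbit of $\chi(\mathbf C^\times)$, and this orbit is free because $t_x\ne0$ on it. It therefore maps to $O_x$ with degree $a_x$, and the term contributes $n_i\omega_i$. ∎

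*Proof of Theorem 1.1.* We may assume $w\le u,v$. Take $R=Z_v\cap Z^w$ in Theorem 4.1, so that $\mathcal S=\mathcal S(u,v;w)$. By (3.5), $\big(\prod_{x\in\mathcal S\setminus\{w\}}a_x\big)d_{uv}^w$ is a nonnegative integer combination of normal monomials on $\mathcal S$. ∎

*Proof of Corollary 1.2.* One implication is Theorem 1.1. Conversely, suppose all the structure constants are nonnegative combinations of products of elements of $\Sigma$. Let $\eta$ lie in the interior of the dual cone $\Sigma^\vee$. Then every nonzero structure constant is positive at $\eta$.

By Lemma 3.2(1), the normal weight of a cover $x\lessdot y$ equals $d_{xx}^x/d_{yx}^x$, so it is positive at $\eta$. By Lemma 3.2(2), every normal weight is nonnegative at $\eta$. Since $\Sigma$ contains no line, such $\eta$ are dense in $\Sigma^\vee$. Hence every normal weight lies in $\Sigma^{\vee\vee}=\Sigma$. ∎

### 4.2. Necessity of antidominance

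For the rest of this section we assume the hypotheses of Theorem 1.3. Then $\Psi(x)=\{\nu\in\Phi^-\mid x\lambda\cdot\nu^\vee<0\}$, and all the $m(x,y)$ are positive.

Call a negative simple root $\beta$ *rigid* if some $\Psi(x)$ contains both $\beta$ and another negative simple root $\alpha$. For this it is enough that some element of $W\lambda$ be regular for the rank two subsystem generated by $\alpha$ and $\beta$, since one can then act by the Weyl group of that subsystem.

**Lemma 4.2.** *If $\beta$ is rigid and $a_\beta<0$, then there is a cover $x\lessdot y$ such that $d_{yy}^x$ is not a nonnegative polynomial in the negative weighted roots at $x$ and $y$.*

*Proof.* Choose $\alpha$ and $x$ as in the definition. Since $\alpha$ is simple, it corresponds to a cover $x\lessdot y$. Restrict the expansion of $\xi_y^2$ to $x$ and use Lemma 3.2(1). This gives
$$\bar\alpha(x)\,d_{yy}^x=\prod_{\nu\in\Psi(x)\setminus\{\alpha\}}\bar\nu(x)-\prod_{\nu\in\Psi(y)}\bar\nu(y).$$
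Evaluate at a real point where $\bar\beta(x)=0$, $\bar\alpha(x)=\varepsilon>0$, and $\bar\gamma(x)=1$ for the other negative simple roots $\gamma$. By (3.2),
$$\bar\beta(y)=-\frac{m(x,y)a_\beta}{a_y}\,\varepsilon>0,\qquad \bar\alpha(y)=\frac{a_x}{a_y}\,\varepsilon>0,$$
and the other $\bar\gamma(y)$ are positive for small $\varepsilon$. So all negative weighted roots at $x$ and $y$ are nonnegative at this point. The first product above vanishes and the second is positive, so $d_{yy}^x$ is negative there. ∎

**Lemma 4.3.** *Outside cases (1) and (2) of Theorem 1.3, every negative simple root is rigid.*

*Proof.* We ignore the central part of $\lambda$. If the root system is reducible, choose $\alpha$ in a factor not containing $\beta$. Since $\lambda$ is nonzero on each factor, some conjugate of $\lambda$ is orthogonal to neither root. If the root system is irreducible of rank at most two, then either $\lambda$ is regular of rank two or we are in case (1).

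In the classical types, use the usual coordinates $e_1,\dots,e_n$. All the roots $e_{i+1}-e_i$ are rigid as soon as some $\mu\in W\lambda$ has one of the following properties:

- (i) its coordinates take at least three values;
- (ii) $n\ge5$, and two different values each occur at least twice.

In case (i), put three different values in three consecutive positions. In case (ii), every node of $A_{n-1}$ has a nonadjacent node, and we put both values at each of the two nodes. In type $A$ this leaves only projective spaces and $A_3/P_2=D_3/P_1$.

Now consider $B_n$ and $C_n$ with $n\ge3$, and $D_n$ with $n\ge4$. If $\lambda_2=0$ we are in case (1) or (2), so let $\lambda_2>0$.

If $\lambda_1>|\lambda_n|$, some conjugate has the three distinct coordinates $\lambda_1,-\lambda_2,|\lambda_n|$, and (i) applies. If all the $|\lambda_i|$ are equal and $n\ge5$, a conjugate with two or three minus signs satisfies (ii). If all the $|\lambda_i|$ are equal and $n\le4$, we are in case (2) unless the type is $B_4$ or $C_4$. In those two types, $(c,-c,c,-c)$ is orthogonal to no simple root, and every node has a nonadjacent node.

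It remains to treat the last node. In type $D_n$, use the diagram automorphism. In types $B_n$ and $C_n$, the first and last simple roots are orthogonal to each other, and neither is orthogonal to $(\lambda_1,-\lambda_3,\lambda_4,\dots,\lambda_n,\lambda_2)$.

In types $E_6,E_7,E_8,F_4$, choose $\mu\in W\lambda$ not orthogonal to $\beta$. We may assume that $\mu$ is not proportional to $\beta$, by reflecting if necessary in an adjacent simple root of the same length. The roots orthogonal to $\beta$ form an irreducible system spanning $\beta^\perp$, of type $A_5$, $D_6$, $E_7$, $B_3$ or $C_3$. This system contains a simple root $\alpha$. Its Weyl group fixes $\beta$ and moves $\mu$ to an element not orthogonal to $\alpha$. ∎

Since $\mathcal S(y,y;x)=\{x,y\}$, Theorem 1.1 and Lemmas 4.2 and 4.3 prove Theorem 1.3(3).

### 4.3. Totally ordered Bruhat posets

*Proof of Theorem 1.3(1).* Here $W^P$ is a chain. Number its elements $0,1,2,\dots$ by codimension, and let $\mu_0,\mu_1,\dots$ be the corresponding elements of $W\lambda$. These are the vertices of a simplex, a cross-polytope or a regular hexagon, and any two are exchanged by a reflection. By (3.2), for $l<k$ the form $\bar\mu_l(k)$ is a positive multiple of a normal weight at $k$, whose root is parallel to $\mu_l-\mu_k$.

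By (3.3), $\xi_i$ is a positive multiple of $\mu_0\cdots\mu_{i-1}$. For $i\le j$, compute $\xi_i\xi_j$ by multiplying $\xi_j$ by $\mu_{i-1},\dots,\mu_0$, in this order. Each step replaces $\xi_k$ by $\bar\mu_l(k)\xi_k$ plus a positive multiple of $\xi_{k+1}$, the latter term being absent at the end of the chain. So every structure constant is a nonnegative combination of products of forms $\bar\mu_l(k)$, with $k$ in the required interval. Within each product the intervals $[l,k]$ are strictly nested.

We must check that the roots in a product are distinct. In type $A$, no two of the differences $\mu_l-\mu_k$ are parallel. In types $B$ and $C$, parallel differences are equal, whereas strictly nested intervals give unequal differences.

In type $G_2$, write $lk$ for $\mu_l-\mu_k$. The parallel classes are
$$\{01,23,45\},\ \{02,14,35\},\ \{05,13,24\},\ \{12,34\},\ \{03,25\},\ \{04,15\}.$$
A nested parallel pair must involve $05$. It can occur only in the coefficient of $\xi_5$, with $j\le4$ and with degree $i+j-5\ge2$. This forces $j=4$.

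For $j=4$, multiply instead in the order $\mu_3,\mu_1,\mu_0,\mu_2$, omitting any absent factor. The only parallel pairs with $k\in\{4,5\}$ and $l\le 3$ are $(14,35)$, $(04,15)$ and $(24,05)$. None occurs, because factors evaluated at $4$ precede those evaluated at $5$. ∎

### 4.4. Even quadrics and $LG(3,6)$

In case (2) of Theorem 1.3, identify $W^P$ with $W\lambda$, and take $n=4$ for $B_3$ and $C_3$. The Bruhat order is
$$p_1>\dots>p_{n-1}>\{p_n,\ q_n\}>q_{n-1}>\dots>q_1,$$
where $D=p_i+q_i$ is $W$-invariant and independent of $i$. Two distinct weights are exchanged by a reflection unless they form a pair $\{p_i,q_i\}$. For $B_3$ and $C_3$ the weights are the vertices of a cube. In sign coordinates, $p_1,\dots,p_4$ are $(+++)$, $(++-)$, $(+-+)$, $(-++)$.

Put $b_i=a_{p_i}$, $b_i'=a_{q_i}$ and $b=b_i+b_i'$. For $I\subset\{1,\dots,n\}$, define numbers $\kappa_k(I)$, zero for $k<0$, by
$$\sum_k\kappa_k(I)\,t^k=\frac{\prod_{i\in I}(1+b_it)}{1+bt}.$$
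The inequalities of Theorem 1.3(2) are
$$\kappa_{n-1-l}([l,n-1])\ge0\qquad(1\le l\le n-1),\tag{4.1}$$
$$\kappa_{m-l-|F|}([l,n]\setminus F)\ge0\qquad(1\le l\le m\le n,\ F\subset[m+1,n]),\tag{4.2}$$
where (4.2) is also imposed with $p_n$ and $q_n$ interchanged.

*Proof of Theorem 1.3(2). Step 1: a residue formula.* The Hasse diagram has a single cycle, and opposite sides of this cycle have the same coefficient $m(x,y)$. After rescaling the $\xi_x$ by positive numbers, we may therefore take all the $m(x,y)$ in (3.3) equal to $1$. Then $\xi_{p_i}=p_1\cdots p_{i-1}$ for $i<n$, and
$$\xi_{p_n}+\xi_{q_n}=p_1\cdots p_{n-1},\qquad p_n\xi_{p_n}=q_n\xi_{q_n},\qquad q_i\xi_{q_i}=\xi_{q_{i-1}},$$
with $\xi_{q_0}=0$. It follows that $D\xi_{q_n}=p_1\cdots p_n$ and $D\xi_{p_n}=p_1\cdots p_{n-1}q_n$.

If $g>x$ in $W\lambda$, then $\bar g(x)$ is a nonnegative combination of normal weights at $x$. This is (3.2) unless $(g,x)=(p_i,q_i)$, and in that case
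$$\bar p_i(q_i)=\bar D(q_i)=\bar p_n(q_i)+\bar q_n(q_i)\qquad(i<n).\tag{4.3}$$
By (3.3), the products $\xi_{p_i}\xi_v$ with $i<n$ and $v\le p_i$ thus have positive expansions for every $\chi$.

Up to interchanging $p_n$ and $q_n$, two kinds of products $\xi_u\xi_v$ remain:

- $\xi_{q_k}\xi_{q_m}$ with $m\le k\le n$, for which we put $n'=n$;
- $\xi_{p_n}\xi_{q_n}$, for which we put $n'=k=m=n-1$.

In both cases $D\xi_u\xi_v=p_1\cdots p_{n'}\,q_{k+1}\cdots q_{n'}\,\xi_{q_m}$ and $\mathcal S(u,v;q_l)=\{q_l,\dots,q_m\}$. Let $\mathcal P$ be the semiring of nonnegative polynomials in the normal weights at $q_l,\dots,q_m$.

Put $z=z_{q_m}$, so that $\operatorname{Sym}\mathbb H^*=H_T^*[z]$. For $l\le i\le m$ we have $q_i=b_i'(z-\epsilon_i)$, where $\epsilon_i=z_{q_m}-z_{q_i}\in\mathcal P$. Let $\operatorname{Res}$ denote the sum of the residues in $z$ at $\epsilon_l,\dots,\epsilon_m$.

For $f\in H_T^*[z]$, the coefficient of $\xi_{q_l}$ in $f\xi_{q_m}$ is $b_l'\operatorname{Res}\,f/(q_l\cdots q_m)$. Indeed, both expressions vanish on multiples of $q_1\cdots q_m$, and they agree on each $q_{j+1}\cdots q_m$. The restriction $\bar D(x)$ of $D$ to each fixed point is nonzero, so we may divide by $D$ after passing to the fraction field of $H_T^*$. Up to a positive factor, therefore,
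$$d_{uv}^{q_l}=\operatorname{Res}\frac{p_1\cdots p_{n'}\,q_{k+1}\cdots q_{n'}}{D\,q_l\cdots q_m}.\tag{4.4}$$

*Step 2: removing factors.* For $l\le j\le m$, define
$$J_j=\operatorname{Res}\frac{p_j\cdots p_{n'}}{D\,q_j\cdots q_m}.$$
Suppose this fraction is multiplied by extra factors $p_i$ with $i<j$ or $q_i$ with $i>m$. Rewrite one such factor $g$ as
$$g=\bar g(q_j)+(a_g/b_j')\,q_j,\tag{4.5}$$
where $\bar g(q_j)\in\mathcal P$ and $a_g>0$. The first term leaves one fewer extra factor. The second replaces $j$ by $j+1$, with $p_j$ as a new extra factor, or gives zero if $j=m$. By induction, (4.4) lies in $\sum_j\mathcal PJ_j$. For sufficiency it is thus enough to show that $J_l\in\mathcal P$ for each $l$.

*Step 3: sufficiency.* Put $D_0=\bar D(q_m)$, so that $D=D_0+bz$. Put also $q_i^0=b_i'z$ and $p_i^0=D-q_i^0=D_0+b_iz$. Let $J^0$ be obtained from $J_l$ by replacing $p_i/q_i$ with $p_i^0/q_i^0$ for $l\le i\le m$. Since
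$$\frac{p_j}{q_j}-\frac{p_j^0}{q_j^0}=\frac{D\,b_j'\epsilon_j}{q_jq_j^0},$$
telescoping cancels the denominator $D$:
$$J_l-J^0=\sum_{j=l}^m b_j'\epsilon_j\operatorname{Res}\Big(\frac1{q_jq_j^0}\prod_{l\le i<j}\frac{p_i^0}{q_i^0}\prod_{j<i\le m}\frac{p_i}{q_i}\prod_{m<i\le n'}p_i\Big).$$

If $m=n'$, these residues vanish for degree reasons. If $m<n'$, every factor $g$ of a numerator has $a_g>0$ and $\bar g(q_m)\in\mathcal P$, by (3.2) and (4.3). Hence $\bar g(q_i)=\bar g(q_m)+a_g\epsilon_i$ lies in $\mathcal P$ for $l\le i\le m$. Repeated use of (4.5) then reduces to residues with numerator $1$, which are nonnegative constants. In either case $J_l-J^0\in\mathcal P$.

For $i>m$, put $A_i=\bar p_i(q_m)$ and $B_i=\bar q_i(q_m)$. These lie in $\mathcal P$, and $A_i+B_i=D_0$. Therefore $D_0p_i=A_ip_i^0+B_ib_iz$. Substituting this in $J^0$ and taking the residue at $z=0$, we find that the powers of $D_0$ cancel:
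$$b_l'\cdots b_m'\,J^0=\sum_{F\subset[m+1,n']}\kappa_{m-l-|F|}([l,n']\setminus F)\prod_{i\in F}b_iB_i\prod_{i\in[m+1,n']\setminus F}A_i .\tag{4.6}$$
So (4.1) and (4.2) imply that $\chi$ is positive.

*Step 4: necessity in type $D_n$.* Here $p_1,\dots,p_n,D$ are linearly independent. Take $k=n'$ and fix $F\subset[m+1,n']$. Evaluate (4.4) at a real point where $D=1$ and
$$p_i=\theta>0\ \ (i<l),\qquad p_i=0\ \ (i\in F),\qquad p_i=1\ \ \text{otherwise}.$$
At this point $q_l,\dots,q_m$ vanish, and all normal weights at $q_l,\dots,q_m$ are nonnegative.

The value of (4.4) is a polynomial in $\theta$ of degree at most $l-1$. Its coefficient of $\theta^{l-1}$ is the value of $J^0$. By (4.6), this is a positive multiple of $\kappa_{m-l-|F|}([l,n']\setminus F)$. Letting $\theta\to\infty$ shows that a positive $\chi$ satisfies (4.1) and (4.2).

*Step 5: necessity in types $B_3$ and $C_3$.* From the definition of $\kappa$,
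$$b\,\kappa_{|I|-1}(I)=\prod_{i\in I}b_i-\prod_{i\in I}(-b_i'),\qquad \kappa_k(I\sqcup\{j\})=\kappa_k(I)+b_j\kappa_{k-1}(I).\tag{4.7}$$
For $n=4$, these identities reduce (4.1) and (4.2) to
$$b_3\ge\max(b_4,b_4'),\qquad b_2\ge b_3',\qquad b_1b_2b_3b_4\ge b_1'b_2'b_3'b_4',\qquad b_1b_2b_3b_4'\ge b_1'b_2'b_3'b_4 .\tag{4.8}$$

Suppose $\chi$ is positive. The first inequality follows from Lemma 4.2, because $p_3-p_4=q_4-q_3$ and $p_3-q_4=p_4-q_3$ are positive multiples of two negative simple roots in $\Psi(q_3)$. By (4.6), the last two inequalities say that the scalars $d_{q_4q_4}^{q_1}$ and $d_{p_4p_4}^{q_1}$ are nonnegative. Finally, on the cube we have $b_1-b_4=b_2-b_3'=b_3-b_2'=b_4'-b_1'$. So the last inequality implies the second. ∎

## 5. Examples

**Example 5.1 (weighted projective space).** Let $X=\mathbf P(a_0,\dots,a_4)$, with $G=GL_5$ and coordinate weights $x_0,\dots,x_4$. Index the Schubert varieties by dimension. Then $z_i=x_i/a_i$, and the normal weights at $i$ are $a_j(z_j-z_i)$ for $j>i$. They span the cone generated by the $z_{i+1}-z_i$. If $a_1>a_0$, the negative weighted root
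$$\overline{(x_1-x_0)}(2)=a_0(z_1-z_0)-(a_1-a_0)(z_2-z_1)$$
lies outside this cone. It is among the variables allowed by [GL, Theorem 1.1] whenever $2\in\mathcal S(u,v;w)$.

Now put $s=z_1-z_0$, and $t_j=z_j-z_1$ for $j=2,3,4$. Since $\xi_1=x_2x_3x_4$, formula (3.3) gives
$$\frac{a_1}{a_2a_3a_4}\,d_{11}^0=t_2t_3+t_2(t_4+s)+(t_3+s)(t_4+s).$$
The middle term uses both points of $\mathcal S(1,1;0)=\{0,1\}$, and such a term cannot be avoided. Indeed, the quadratic normal monomials at a single point are positive multiples of $t_it_j$ or $(t_i+s)(t_j+s)$ with $i\neq j$, or of $s(t_i+s)$. Consider twice the coefficient of $s^2$ minus the sum of the coefficients of the $st_j$. This linear functional takes the values $0$, $0$ and $1$ on those monomials, and the value $-1$ on the polynomial above.

**Example 5.2 (weighted Grassmannians).** Let $G=\mathbf C^\times\times GL_r$, $Y=Gr(k,r)$ and $\chi=(a_0;a_1,\dots,a_r)$. If $k=1$ or $k=r-1$, then every $\chi$ is positive. If $2\le k\le r-2$ and $r\ge5$, then $\chi$ is positive exactly when $a_1\le\dots\le a_r$, which is the hypothesis of [AM]. For $Gr(2,4)$, conditions (4.1) and (4.2) become
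$$a_1\le a_2,\qquad a_3\le a_4,\qquad a_1\le a_4 .$$

**Example 5.3 (even quadrics).** In case (2) of Theorem 1.3, suppose $b_i\ge\max(b_n,b_n')$ for all $i<n$. Then $b_ib_j\ge b_i'b_j'$ for $i\ne j$, and this remains true after interchanging $p_n$ and $q_n$. By (4.7) and induction on $|I|$, we get $\kappa_k(I)\ge0$ for all $k<|I|$. So $\chi$ is positive, whatever the order of $b_1,\dots,b_{n-1}$. In particular, the positive range in case (2) is always strictly larger than the antidominant range.
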